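\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Elliptic Weingarten tori]{Rotational symmetry of embedded tori in $S^3$ for arbitrary elliptic Weingarten relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study embedded tori in $S^3$ on which one principal curvature is a decreasing function of the other, assuming ellipticity but no structure condition. We show that such a torus is a surface of revolution in each of three cases: it is saddle-shaped and symmetric in the four coordinate hyperplanes; it has a continuous symmetry; or it is a small perturbation of a rotational solution. Whether the conclusion holds for every embedded elliptic Weingarten torus remains open.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a smooth embedded torus in $S^3 \subset \mathbb{R}^4$ with unit normal $\nu$, and let $\lambda_1 \geq \lambda_2$ be the eigenvalues of $A = d\nu$. We call $\Sigma$ an elliptic Weingarten torus if
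\[\lambda_2 = \Psi(\lambda_1),\]
where $\Psi$ is a smooth function on an open interval and $\Psi' < 0$. We call $\Sigma$ rotational if it is invariant under all rotations which fix some great circle pointwise. Our first result concerns tori with a finite group of symmetries:

\begin{theorem}
\label{reflections}
Let $\Sigma$ be an embedded elliptic Weingarten torus with $\lambda_1 > 0 > \lambda_2$. If $\Sigma$ is invariant under the reflections in the four coordinate hyperplanes, then $\Sigma$ is rotational.
\end{theorem}

In the other two results, the signs of the principal curvatures are arbitrary.

\begin{theorem}
\label{continuous}
Let $\Sigma$ be an embedded elliptic Weingarten torus. If $\Sigma$ is invariant under a nontrivial one-parameter group of isometries, then $\Sigma$ is rotational.
\end{theorem}

\begin{theorem}
\label{local}
Let $\Sigma$ be a rotational embedded elliptic Weingarten torus with function $\Psi$. Let $\Sigma_i$ be elliptic Weingarten tori with functions $\Psi_i$. Suppose that $\Sigma_i \to \Sigma$ in $C^2$ as normal graphs, and that $\Psi_i \to \Psi$ in $C^1$ near the range of $\lambda_1$. Then $\Sigma_i$ is rotational for all large $i$.
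\end{theorem}

A limit of rotational tori is rotational. Hence, if one member of a continuous path of embedded elliptic Weingarten tori has a continuous symmetry, then all members are rotational. The function $\Psi$ may vary along the path.

These results belong to the circle of problems around Lawson's conjecture. For minimal tori, the case of a continuous symmetry goes back to Otsuki \cite{Otsuki} and to Hsiang and Lawson \cite{Hsiang-Lawson}; see Kilian, Schmidt, and Schmitt \cite{KSS} for constant mean curvature. Ros \cite{Ros} treated minimal tori with four orthogonal planes of symmetry by means of his two-piece property. Brendle \cite{Brendle1} removed all symmetry assumptions by applying the maximum principle to a function of two points. His method was extended to constant mean curvature by Andrews and Li \cite{Andrews-Li}, and to Weingarten tori by Brendle \cite{Brendle2}. The latter result requires inequalities for the first and second derivatives of the Weingarten relation, and it is natural to ask whether ellipticity alone is enough. We do not settle this question in full. Theorems \ref{reflections}--\ref{local} answer it in the cases stated, with no convexity assumption on $\Psi$ and no bound on $\Psi'$.

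Two examples clarify the statements. For $a,b>0$, the quadric $a x_1^2 + b x_2^2 = x_3^2 + x_4^2$ satisfies $\lambda_2 = -ab \, \lambda_1^3$. So a torus as in Theorem \ref{reflections} need not be a product of circles. A thin tube around an orbit of a screw motion is embedded, has a continuous symmetry, and satisfies the degenerate relation $\lambda_1 = \text{\rm const}$. So Theorem \ref{continuous} needs strict ellipticity.

A general Weingarten equation has no variational structure and no first integral, and our main tools are the Jacobi fields induced by rotations. These are introduced in Section \ref{prelim}. In Section \ref{domain}, we show that, in the setting of Theorem \ref{reflections}, four of them are positive on a fundamental quadrilateral. In Section \ref{proof.1}, we compare boundary derivatives at pairs of points to show that one of the remaining two vanishes. The comparison is an instance of the total positivity of planar Poisson kernels (cf. Fomin \cite{Fomin}). In Section \ref{proof.2}, we estimate the period of an invariant surface by following its two focal surfaces. In Section \ref{proof.3}, we prove Theorem \ref{local} by a variant of Lyapunov's inequality for Hill's equation.

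\section{The linearized equation and invariant solutions}

\label{prelim}

Suppose that $\Sigma$ has no umbilic points, and let $\tau_1,\tau_2$ be unit principal directions. Under a normal variation with speed $f$, the curvature $\lambda_i$ changes at the rate $-\nabla^2 f(\tau_i,\tau_i) - (1+\lambda_i^2) f$. Up to sign, the linearization of $\lambda_2 - \Psi(\lambda_1)$ is therefore the elliptic operator
\[Lf = \nabla^2 f(\tau_2,\tau_2) + (1+\lambda_2^2) f - \Psi'(\lambda_1) \, \big ( \nabla^2 f(\tau_1,\tau_1) + (1+\lambda_1^2) f \big ).\]
Since rotations preserve the Weingarten relation, the functions
\[f_{ij} = x_j \, \nu_i - x_i \, \nu_j\]
satisfy $L f_{ij} = 0$. If $f_{ij}$ vanishes identically for some $i \neq j$, then $\Sigma$ is rotational.

We now identify $\mathbb{R}^4$ with $\mathbb{C}^2$. Up to an isometry and a constant factor, each nonzero Killing field has the form $K(z_1,z_2) = (i z_1, i m z_2)$ with $0 \leq m \leq 1$. Away from the zeros of $K$, an invariant surface projects to a curve in the local space of orbits. We refer to this curve as the profile.

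\begin{proposition}
\label{ode}
The profile of a $K$-invariant elliptic Weingarten surface solves a second order ordinary differential equation with locally Lipschitz right hand side. In particular, it is determined by $\Psi$, one point, and the normal at that point. If $m>0$, then $K$ is nowhere a principal direction, and there are no umbilic points.
\end{proposition}

\textbf{Proof.}
Let $T = Kx/|Kx|$, and let $N$ be a unit tangent vector orthogonal to $T$. Invariance gives $A(Kx) = K\nu$. Hence $\langle AT,T \rangle$ and $\langle AT,N \rangle$ depend only on $x$ and $\nu$. Computing the Pfaffian of $K$ in the basis $x,T,N,\nu$, we find
\begin{equation}
\label{twist}
|\langle AT,N \rangle| = \frac{m}{|Kx|^2}.
\end{equation}
This proves the last statement. The remaining entry $\langle AN,N \rangle$ is the geodesic curvature of the profile. As this entry increases, both eigenvalues are nondecreasing, and their sum grows at unit rate. So $\lambda_2 - \Psi(\lambda_1)$, which is locally Lipschitz in $A$, grows at a rate that is locally bounded from below. Consequently, the Weingarten relation determines $\langle AN,N \rangle$ as a locally Lipschitz function of the other two entries. \\

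\section{The fundamental quadrilateral}

\label{domain}

In this section and the next, $\Sigma$ satisfies the assumptions of Theorem \ref{reflections}. We put
\[Q = \{x \in \Sigma: x_1,x_2,x_3,x_4 \geq 0\}, \qquad S_i = Q \cap \{x_i = 0\}.\]

\begin{proposition}
\label{quadrilateral}
The reflections preserve $\nu$. After permuting the coordinates, $Q$ is a disk with four right angles whose sides are $S_1,S_3,S_2,S_4$, in cyclic order. The sides $S_3,S_4$ are lines of curvature for $\lambda_1$, and the sides $S_1,S_2$ are lines of curvature for $\lambda_2$.
\end{proposition}

\textbf{Proof.}
A closed surface in an open hemisphere has a point where $\lambda_1 \lambda_2 > 0$. So $\Sigma$ meets each great sphere $\{x_i=0\}$. It cannot be tangent to that sphere, for then it would locally be a graph equal to its own reflection, hence totally geodesic. By symmetry, the intersection is orthogonal. Thus $\nu_i = 0$ wherever $x_i = 0$, and the reflections preserve $\nu$. Since $\nu$ is orthogonal to $x$, at most two coordinates vanish at any point of $\Sigma$.

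It follows that $Q$ is a compact surface with right-angled corners. It is connected, being the quotient of $\Sigma$ by the reflection group. If there are $k$ corners, then $0 = \chi(\Sigma) = 16 \, (\chi(Q) - \frac{k}{4})$. If $k=0$, then $Q$ has at most two boundary curves, each lying in a single hyperplane. This is impossible, since $Q$ meets all four hyperplanes. So $Q$ is a disk with four sides, one in each hyperplane. By symmetry, each side is a line of curvature. Adjacent sides are orthogonal, so they belong to different families. This proves the assertion. \\

\begin{proposition}
\label{signs}
We have $\nu_1,\nu_2 \geq 0 \geq \nu_3,\nu_4$ on $Q$, with strict inequalities in the interior. Moreover, $\nu_2 > 0$ on $S_1$, $\nu_1 > 0$ on $S_2$, $\nu_4 < 0$ on $S_3$, and $\nu_3 < 0$ on $S_4$.
\end{proposition}

\textbf{Proof.}
The side $S_3$ and its reflections in $\{x_1=0\}$ and $\{x_2=0\}$ form a simple closed curve in the open hemisphere $\{x_3=0, \, x_4>0\}$. Its geodesic curvature is $\lambda_1>0$. Under central projection it becomes a strictly convex plane curve which is symmetric in both axes, and $\nu$ points outward. Hence $\nu_1,\nu_2 \geq 0$, $\nu_3 = 0$, and $\nu_4<0$ on $S_3$. The other sides are treated in the same way; on $S_1$ and $S_2$, the outward normal is $-\nu$. This proves all the claims on $\partial Q$.

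Since $S_1$ and $S_2$ are disjoint, the angle $\theta = \arg(x_1+ix_2)$ is defined on all of $\Sigma$, modulo $2\pi$. Its level sets in $S^3$ are totally geodesic. So $d\theta$ vanishes on $\Sigma$ exactly where $\nu_3=\nu_4=0$, and at such a point the Hessian of $\theta$ is a nonzero multiple of $A$. Thus every zero of $d\theta$ has index $-1$. Since $\Sigma$ is a torus, there are no zeros.

We can therefore define $\omega = \arg(-\nu_3-i\nu_4)$ as a smooth real function on $Q$, with $0 \leq \omega \leq \frac{\pi}{2}$ on $\partial Q$. At a critical point of $\omega$, the vector $\nu_3 e_4 - \nu_4 e_3$ is orthogonal to the image of $d\nu$, which is the tangent plane. It is also orthogonal to $\nu$, so it is parallel to $x$. This forces $x_1=x_2=0$, which is impossible. Hence $\omega$ has no critical points, and $0<\omega<\frac{\pi}{2}$ in the interior of $Q$. This gives $\nu_3,\nu_4<0$ there. The argument for $\nu_1,\nu_2$ is the same. \\

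\section{Proof of Theorem \ref{reflections}}

\label{proof.1}

By Proposition \ref{signs}, the function $f_{13}+f_{14}+f_{23}+f_{24}$ is positive on the closed set $Q$. Dividing by it removes the zeroth order term of $L$. So the Dirichlet problem for $L$ on $Q$ is solvable, and the maximum principle holds. For bounded solutions, the boundary values at the four corners may be disregarded.

The operator $L$ commutes with the reflections. The function $f_{ij}$ is odd in $x_i$ and in $x_j$, and even in the other two coordinates. Proposition \ref{signs} shows that
\begin{equation}
\label{positive}
\frac{f_{14}}{x_4} > 0 \text{ on $S_2$}, \quad \frac{f_{14}}{x_1} > 0 \text{ on $S_3$}, \quad \frac{f_{23}}{x_3} > 0 \text{ on $S_1$}, \quad \frac{f_{23}}{x_2} > 0 \text{ on $S_4$},
\end{equation}
where the quotients are extended smoothly to the endpoints.

For $k=1,\hdots,4$, let $u_k$ be the bounded solution of $Lu_k=0$ in $Q$ with the following boundary values. On $S_k$, we take $f_{14}$ if $k \in \{2,3\}$, and $f_{23}$ if $k \in \{1,4\}$. On the other three sides, we take zero. Then $u_k>0$ in the interior, and
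\begin{equation}
\label{splitting}
f_{14} = u_2+u_3, \qquad f_{23} = u_1+u_4.
\end{equation}
The boundary values are continuous except at the two corners $S_2 \cap S_3$ and $S_1 \cap S_4$. Let $S_k'$ denote $S_k$ with these corners removed. Near each of the other two corners, $u_k$ extends by odd reflection across a side on which it vanishes. The extension has smooth boundary values along a smooth curve. Hence $u_k$ is smooth up to those corners.

We shall use the boundary point lemma in the following form. If $p$ is an interior point of a side, let $D_p$ be the inward normal derivative at $p$. If $p$ is the corner $S_1 \cap S_3$, we use $x_1,x_3$ as coordinates and put $D_p = \frac{\partial^2}{\partial x_1 \partial x_3}$; similarly at $S_2 \cap S_4$. Let $z$ be a solution which is positive in the interior of $Q$, smooth up to $p$, and zero at $p$. If $p$ is a corner, assume in addition that $\nabla z(p)=0$ and that $z$ extends smoothly as an odd function across one of the two sides. Then
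\begin{equation}
\label{hopf}
D_p z > 0.
\end{equation}
On a side, this is Hopf's lemma. At a corner, the mixed second order coefficient of $L$ vanishes along both sides by symmetry, so Serrin's corner lemma \cite[Lemma 2]{Serrin} applies. It states that the first and second derivatives of $z$ in an inward direction cannot both vanish. Since $z$ is odd, the pure second derivatives vanish at $p$, and (\ref{hopf}) follows.

In particular, the quotients
\[R = \frac{u_4}{u_2}, \qquad \tilde{R} = \frac{u_3}{u_1}\]
extend continuously to $S_1' \cup S_3'$ and to $S_2' \cup S_4'$, respectively. The extensions are positive, and are given by $R(p) = D_p u_4/D_p u_2$ and $\tilde{R}(p) = D_p u_3/D_p u_1$.

\begin{proposition}
\label{crossing}
If $p_k \in S_k'$ for $k=1,\hdots,4$, then $R(p_3) \leq R(p_1)$ and $\tilde{R}(p_4) \leq \tilde{R}(p_2)$.
\end{proposition}

\textbf{Proof.}
Suppose that $R(p_3) > t > R(p_1)$. By continuity, we may assume that neither point is a corner. In the interior of $Q$, the solution $u_4 - t u_2$ is positive near $p_3$ and negative near $p_1$. Its boundary values are positive only on $S_4$ and negative only on $S_2$. By the maximum principle, the component of the positive set adjacent to $p_3$ reaches the interior of $S_4$. Likewise, the component of the negative set adjacent to $p_1$ reaches the interior of $S_2$. So there are disjoint paths in the disk $Q$ joining $S_3$ to $S_4$ and $S_1$ to $S_2$. This contradicts the cyclic order of the sides. The second inequality follows by applying the same argument to $u_3 - t u_1$. \\

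\begin{proposition}
\label{touching}
If $f_{12} \not\equiv 0$, there are points $p_3 \in S_3'$ and $p_4 \in S_4'$ with $R(p_3) \, \tilde{R}(p_4) > 1$. If $f_{34} \not\equiv 0$, there are points $p_1 \in S_1'$ and $p_2 \in S_2'$ with $R(p_1) \, \tilde{R}(p_2) < 1$.
\end{proposition}

\textbf{Proof.}
Suppose that $f_{12} \not\equiv 0$, and put
\[a = \max_{S_3} \frac{|f_{12}|}{f_{14}}, \qquad b = \max_{S_4} \frac{|f_{12}|}{f_{23}}.\]
By (\ref{positive}), the quotients extend continuously to the closed sides. They vanish at the corners $S_2 \cap S_3$ and $S_1 \cap S_4$, respectively. Since $f_{12}=0$ on $S_1 \cup S_2$, the maximum principle gives
\[|f_{12}| \leq a u_3 + b u_4.\]
In particular, $a$ and $b$ are not both zero.

Assume that $a>0$. The first maximum is attained at some $p_3 \in S_3'$. For a suitable choice of sign, the nonnegative solution $z = a u_3 + b u_4 \mp f_{12}$ satisfies $z/x_1 = 0$ at $p_3$. It is not identically zero, as it is positive on $S_3$ near $S_2 \cap S_3$. So (\ref{hopf}) applies. By (\ref{splitting}),
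\[z = (a f_{14} \mp f_{12}) + (b u_4 - a u_2).\]
The first bracket is even in $x_3$, so it is annihilated by $D_{p_3}$. We obtain
\[b \, R(p_3) > a.\]
In the same way, if $b>0$, the decomposition $(b f_{23} \mp f_{12}) + (a u_3 - b u_1)$ yields a point $p_4 \in S_4'$ with
\[a \, \tilde{R}(p_4) > b.\]
Thus, if one of $a,b$ is positive, so is the other. Multiplying the two inequalities proves the first statement.

Now suppose that $f_{34} \not\equiv 0$. Put $c = \max_{S_1} |f_{34}|/f_{23}$ and $d = \max_{S_2} |f_{34}|/f_{14}$. Then $|f_{34}| \leq c u_1 + d u_2$, and
\[c u_1 + d u_2 = c f_{23} + (d u_2 - c u_4) = d f_{14} + (c u_1 - d u_3).\]
The preceding argument gives $d > c \, R(p_1)$ and $c > d \, \tilde{R}(p_2)$ at the points where the maxima are attained. This proves the second statement. \\

By Proposition \ref{crossing}, the two conclusions of Proposition \ref{touching} cannot both hold. Therefore $f_{12} \equiv 0$ or $f_{34} \equiv 0$, and Theorem \ref{reflections} is proved.

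\section{Proof of Theorem \ref{continuous}}

\label{proof.2}

Let $\Sigma$ be invariant under $K$. If $m=0$, then $\Sigma$ is rotational. If $m$ is irrational, then $\Sigma$ is invariant under a two-dimensional torus of isometries, so it is a product of circles. If $m=1$, then $\langle AT,T \rangle = \langle K\nu,Kx \rangle = 0$, and (\ref{twist}) gives $\lambda_1 \lambda_2 = -1$. The function $\Psi(\lambda) + 1/\lambda$ is strictly decreasing for $\lambda>0$. So the principal curvatures are constant, and $\Sigma$ is again a product of circles.

From now on, $m = p/q$ with coprime integers $0<p<q$. For small $|u|$, the parallel surfaces $\{\cos u \, x + \sin u \, \nu\}$ are embedded, mutually disjoint, and invariant under $K$. Their principal curvatures are $\tan(\arctan \lambda_i - u)$, so they are elliptic Weingarten tori. Each of the circles $\{z_1=0\}$ and $\{z_2=0\}$ is a single orbit, and hence meets at most one of these surfaces. We shall show that $\Sigma$ is a product of circles. Since this property passes to parallel surfaces, we may assume that $\Sigma$ avoids both circles.

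We write $x = (\cos s \, e^{i\theta_1}, \sin s \, e^{i\theta_2})$ with $0<s<\frac{\pi}{2}$. The orbits are parametrized by $s$ and by
\[\psi = \theta_2 - m \theta_1 \pmod{2\pi/q}.\]
The profile is a simple closed curve in this annulus. Let $(s(t),\psi(t))$, $t \in \mathbb{R}$, be a lift parametrized by arc length. We assume that $s$ is not constant, and seek a contradiction.

Let $(0,\ell)$ be a maximal interval on which $s' \neq 0$. At each endpoint, $\nu = \varepsilon \, \frac{\partial}{\partial s}$ with $\varepsilon = \pm 1$. The product $\varepsilon \psi'$ has the same sign at both endpoints. The isometry $(z_1,z_2) \mapsto (e^{2i\theta_1} \bar{z}_1, e^{2i\theta_2} \bar{z}_2)$ fixes the endpoint and its normal, and maps $K$ to $-K$. By Proposition \ref{ode},
\begin{equation}
\label{mirror}
s(2t_0-t) = s(t), \qquad \psi(2t_0-t) = 2\psi(t_0) - \psi(t)
\end{equation}
for $t_0 \in \{0,\ell\}$. We put $\Delta = \psi(\ell)-\psi(0)$.

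\begin{proposition}
\label{embedded}
If $\Delta \neq 0$, then $\varepsilon(0) = \varepsilon(\ell)$ and $|\Delta| \leq \pi/q$.
\end{proposition}

\textbf{Proof.}
Let $0<t<\ell$ and $t_0 \in \{0,\ell\}$. If $\psi(t)-\psi(t_0)$ were a multiple of $\pi/q$, then (\ref{mirror}) would show that the profile passes through the same point at $t$ and $2t_0-t$, with opposite signs of $s'$. This contradicts embeddedness. It follows that $|\Delta| \leq \pi/q$, and that $\psi(t)$ lies strictly between $\psi(0)$ and $\psi(\ell)$. So $\psi'(0)$ and $\psi'(\ell)$ both have the sign of $\Delta$. \\

\begin{proposition}
\label{period}
We have $\Delta \neq 0$. If $\varepsilon(0)=\varepsilon(\ell)$, then $m\pi < |\Delta| < \pi$.
\end{proposition}

\textbf{Proof.}
Let $x(t)$ be a curve in $\Sigma$ over the profile, and consider the normal geodesics
\[c(t,u) = \cos u \, x(t) + \sin u \, \nu(t) = (z_1(t,u),z_2(t,u)).\]
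The quantities $M_j = \text{\rm Im}(\bar{z}_j \, \partial_u z_j)$ do not depend on $u$. Since $K$ is tangent to $\Sigma$, we have $M_1 + m M_2 = 0$. For $0<t<\ell$, the normal is not parallel to $\frac{\partial}{\partial s}$, so $M_2 \neq 0$. Let $\sigma$ be the sign of $M_2$. The functions $z_1,z_2$ do not vanish on $(0,\ell) \times \mathbb{R}$. We can therefore extend $\psi(t)$ to a smooth branch $\psi(t,u)$ of $\arg z_2 - m \arg z_1$, and
\[\sigma \, \partial_u \psi = |M_2| \, \Big ( \frac{1}{|z_2|^2} + \frac{m^2}{|z_1|^2} \Big ) > 0.\]

The focal points nearest to $x(t)$ occur at
\[u_1 = \arctan \lambda_1 - \frac{\pi}{2}, \qquad u_2 = \arctan \lambda_2 + \frac{\pi}{2}.\]
Note that $u_1<0<u_2$ and $u_2-u_1<\pi$. For fixed $u$, we may regard $\psi(\cdot,u)$ as an invariant function on an open part of $\Sigma$. At a point where $u=u_i$, its differential vanishes on $\tau_i$, as well as on $K$. These vectors are independent by Proposition \ref{ode}. Hence $\partial_t \psi = 0$ at $u=u_i$, and the functions $\psi_i(t) = \psi(t,u_i(t))$ satisfy
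\[\psi_i' = u_i' \, \partial_u \psi.\]

We claim that $\lambda_1' \neq 0$ on $(0,\ell)$. Otherwise, both principal curvatures have vanishing gradient at some point. By the Codazzi equations, the covariant derivative of $\tau_1$ vanishes there. The angle between $K$ and $\tau_1$ is constant along the orbit, so the orbit has zero geodesic curvature in $\Sigma$. This means that $|Kx|^2 = \cos^2 s + m^2 \sin^2 s$ has a critical point, contrary to $s' \neq 0$.

Reversing $t$ if necessary, we may assume that $\lambda_1'>0$. Ellipticity gives $\lambda_2'<0$. Therefore, $\sigma \psi_1$ is strictly increasing and $\sigma \psi_2$ is strictly decreasing. Put
\[\alpha(t) = \sigma \, (\psi(t)-\psi_1(t)), \qquad \beta(t) = \sigma \, (\psi_2(t)-\psi(t)).\]

We next compute the limits of $\alpha$ and $\beta$ at an endpoint. There, the tangent plane is spanned by $E_1 = (ie^{i\theta_1},0)$ and $E_2 = (0,ie^{i\theta_2})$, and
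\[(\cos u + \sin u \, A) \, Kx = K c(u) = \cos(s+\varepsilon u) \, E_1 + m \sin(s+\varepsilon u) \, E_2.\]
This vector is parallel to $\tau_2$ for $u=u_1$, and to $\tau_1$ for $u=u_2$. Writing $s_i = s+\varepsilon u_i$, we obtain
\begin{equation}
\label{orthogonal}
\cos s_1 \cos s_2 + m^2 \sin s_1 \sin s_2 = 0.
\end{equation}
Suppose that some $s_i$ is a multiple of $\frac{\pi}{2}$. Then $A$ is diagonal in the basis $E_1,E_2$. The same is true for the shape operator of the product torus $\{s=\text{\rm const}\}$ through the point, and both operators map $Kx$ to $K\nu$. So they coincide. The product torus then satisfies the Weingarten relation, and Proposition \ref{ode} implies that $s$ is constant. We have excluded this.

By (\ref{orthogonal}), $\tan s_1$ and $\tan s_2$ have opposite signs. Since $|s_1-s_2|<\pi$, exactly one multiple of $\frac{\pi}{2}$ lies between $s_1$ and $s_2$. As $s$ also lies between them, this multiple is $0$ or $\frac{\pi}{2}$.

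For $0<t<\ell$, the argument of $z_j$ is monotone in $u$, and changes by less than $\pi$ between $0$ and $u_i$. As $t$ approaches the endpoint, the size of this change tends to $\pi$ if the limiting segment crosses $\{z_j=0\}$, and to $0$ otherwise. So one of $\alpha,\beta$ tends to $0$. The other tends to $\pi$ if the multiple found above is $0$, and to $m\pi$ if it is $\frac{\pi}{2}$.

Since $\alpha+\beta$ is strictly decreasing, the first case occurs at $t=0$, and the second at $t=\ell$. Consequently,
\[(\alpha,\beta)(0) = \begin{cases} (\pi,0) & \text{if } \varepsilon(0)=1, \\ (0,\pi) & \text{if } \varepsilon(0)=-1, \end{cases} \qquad (\alpha,\beta)(\ell) = \begin{cases} (0,m\pi) & \text{if } \varepsilon(\ell)=1, \\ (m\pi,0) & \text{if } \varepsilon(\ell)=-1. \end{cases}\]
The monotonicity of $\sigma\psi_1$ and $\sigma\psi_2$ gives
\[\alpha(\ell)-\alpha(0) < \sigma \Delta < \beta(0)-\beta(\ell).\]
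If $\varepsilon(0)=\varepsilon(\ell)$, this yields $m\pi<|\Delta|<\pi$. Otherwise, it yields $0<|\Delta|<(1-m)\pi$. \\

Propositions \ref{embedded} and \ref{period} give $p\pi/q < |\Delta| \leq \pi/q$, which is absurd. So $s$ is constant, and $\Sigma$ is a product of circles. This proves Theorem \ref{continuous}.

\section{Proof of Theorem \ref{local}}

\label{proof.3}

We begin with an inequality in one variable.

\begin{proposition}
\label{lyapunov}
Let $0<\ell \leq \frac{\pi}{2}$, and let $V$ be a positive continuous function on $[0,\ell]$. Suppose that $g_0''+(1+V) \, g_0=0$ has a nontrivial solution which vanishes at both endpoints. Then
\[\int_0^\ell (g'^2 - g^2 + V g^2) \geq 0\]
for every $g \in C^1([0,\ell])$, with no boundary condition.
\end{proposition}

\textbf{Proof.}
Let $G$ be the Dirichlet Green's function of $-\frac{d^2}{dt^2}-1$. The operator with kernel $\sqrt{V(s)} \, G(s,t) \, \sqrt{V(t)}$ is positive definite and has the eigenvalue $1$. Taking its trace gives
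\begin{equation}
\label{trace}
\int_0^\ell V(t) \, G(t,t) \, dt \geq 1, \qquad G(t,t) = \frac{1}{\cot t + \cot(\ell-t)}.
\end{equation}
Put $I = \int_0^\ell (g'^2-g^2)$, and fix $t \in (0,\ell)$. We integrate the identity
\[g'^2-g^2 = (g'+g \tan s)^2 - (g^2 \tan s)'\]
over $0 \leq s \leq t$, and its mirror image over $t \leq s \leq \ell$. Since $\ell \leq \frac{\pi}{2}$, we obtain
\[I \geq -(\tan t + \tan(\ell-t)) \, g(t)^2 \geq -\frac{g(t)^2}{G(t,t)}.\]
If $I \geq 0$, there is nothing to prove. If $I<0$, this inequality and (\ref{trace}) give $\int_0^\ell Vg^2 \geq -I$. \\

Let $\Sigma$ be a rotational embedded elliptic Weingarten torus. It does not meet the axis, since a zero of the rotation field would have index $1$. So we can write
\[x = (y(t), \, r(t) \cos\varphi, \, r(t) \sin\varphi),\]
where $y$ is a simple closed curve in the open unit disk, $r = \sqrt{1-|y|^2}$, and $t$ is arc length along the profile. There are no umbilic points. Indeed, along an umbilic parallel, the tangent sphere centered on the axis would satisfy the same relation, contrary to Proposition \ref{ode}.

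\begin{proposition}
\label{kernel}
For a suitable choice of the axis, every solution of $Lf=0$ with mean zero on each parallel lies in the four-dimensional space
\[\mathcal{N} = \text{\rm span} \{y_a' \cos\varphi, \, y_a' \sin\varphi: a=1,2\}.\]
This space consists of normal components of Killing fields.
\end{proposition}

\textbf{Proof.}
After dividing $L$ by a positive function of $t$, we have $L(h(t) \, e^{ij\varphi}) = (L_j h) \, e^{ij\varphi}$. Here $L_j$ has leading term $h''$, and
\[L_j = L_1 - (j^2-1) \, B\]
for a positive function $B(t)$. Up to sign, the functions $f_{12},f_{13},f_{23},f_{14},f_{24}$ are $r'$ and the four functions which span $\mathcal{N}$. Hence $L_0 r' = 0$ and $L_1 y_1' = L_1 y_2' = 0$.

The solutions $y_1',y_2'$ are independent, so their Wronskian never vanishes. We may thus write $y_1'+iy_2' = w \, e^{i\vartheta}$ with $w>0$ and, after reversing $t$ if necessary, $\vartheta'>0$. Since $y$ is simple, $\vartheta$ increases by $2\pi$ along the profile. In the variable $\vartheta$, the equation $L_j(wg)=0$ becomes
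\begin{equation}
\label{hill}
g'' + g - (j^2-1) \, V g = 0, \qquad V = \frac{B}{\vartheta'^2} > 0.
\end{equation}
We claim that
\begin{equation}
\label{form}
\int_0^{2\pi} (g'^2-g^2+Vg^2) \, d\vartheta \geq 0
\end{equation}
for all $g$.

If $r$ is constant, then $\Sigma$ is a product of circles and $V$ is constant. Exchanging the two axes replaces $V$ by $1/V$. So we may assume that $V \geq 1$, and (\ref{form}) is clear.

Suppose that $r$ is not constant. At each critical point of $r$, Proposition \ref{ode} shows that the profile is symmetric about its normal geodesic. The profile therefore consists of $2k$ congruent arcs, inside which $r' \neq 0$. Along each arc, $\vartheta$ increases by $\pi/k$. The function $g_0 = r'/w$ solves $g_0''+(1+V) g_0=0$ and vanishes exactly at the ends of the arcs. Since $V>0$, Sturm's comparison theorem gives $k \geq 2$. Applying Proposition \ref{lyapunov} on each arc proves (\ref{form}).

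If $g$ is a real periodic solution of (\ref{hill}) with $|j| \geq 2$, then
\[0 = \int_0^{2\pi} \big ( g'^2-g^2+(j^2-1) \, Vg^2 \big ) \, d\vartheta \geq 2 \int_0^{2\pi} Vg^2 \, d\vartheta,\]
so $g=0$. For $|j|=1$, the solutions are spanned by $\cos\vartheta$ and $\sin\vartheta$. Expanding $f$ in a Fourier series in $\varphi$ gives the assertion. \\

We now prove Theorem \ref{local}. Let $\mathfrak{p}$ be the four-dimensional space of Killing fields corresponding to $\mathcal{N}$. For small $\xi \in \mathfrak{p}$, we write $e^\xi \Sigma_i$ as a normal graph over $\Sigma$, and let $\Phi_i(\xi)$ be the $L^2$-projection of the graph function onto $\mathcal{N}$. Near $0$, the maps $\Phi_i$ converge uniformly to a local diffeomorphism which maps $0$ to $0$. By degree theory, $\Phi_i(\xi_i)=0$ for some $\xi_i \to 0$. So we may assume that $\Sigma_i$ is the graph of a function $f_i$ which is orthogonal to $\mathcal{N}$, and that $f_i \to 0$ in $C^2$.

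The Weingarten equation for $f_i$ does not depend explicitly on $\varphi$. Differentiating it, we find that $h_i = \partial_\varphi f_i$ solves a linear equation whose coefficients converge uniformly to those of $L$. The function $h_i$ has mean zero on each parallel. It is orthogonal to $\mathcal{N}$, since $\partial_\varphi$ preserves $\mathcal{N}$.

Suppose that $h_i \not\equiv 0$ along a subsequence, and normalize $\|h_i\|_{L^2}=1$. Since $\|Lh_i\|_{L^2} = o(\|h_i\|_{H^2})$, the elliptic estimate for $L$ shows that $h_i$ is bounded in $H^2$. A subsequence converges in $L^2$ to a nonzero solution of $Lh=0$. This solution has mean zero on each parallel and is orthogonal to $\mathcal{N}$, which contradicts Proposition \ref{kernel}. Hence $\partial_\varphi f_i = 0$ for all large $i$, and $\Sigma_i$ is rotational.

\end{document}
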